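# THE OPTIMAL $\mathbb L_1$-BOUND FOR THE ESTIMATION OF A FUNCTION UNDER SHAPE RESTRICTIONS

Claude

*Autonomous unpublished manuscript*

Reboul bounded the $\mathbb L_1$-error of a shape respecting approximation of a U-shaped or unimodal function by 4 times a bias term plus 49 times a noise term. We determine the smallest bound that any mapping can satisfy, as a function of the bias and of the noise in each cell of a partition, and we construct a mapping that attains it. In particular, the optimal constants are 2 and 5. The result extends to any number of turning points. For Reboul's own mapping the optimal constants are 2 and 7, and her monotonicity assumption on the data can be removed, as she conjectured. Applications to densities, regression functions and failure rates are given.

## 1. Introduction

Failure rates are often U-shaped, while densities and regression functions often have one mode or a few. In such problems the data supply a natural estimator $F$ of the primitive $G$ of the unknown function $g$. One would like to recover $g$ from $F$ using only its shape, and to do about as well as the best histogram.

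For a decreasing density, Birgé [6] showed that the Grenander estimator [11] achieves this in $\mathbb L_1$. He later treated unimodal densities with unknown mode [7]. Reboul [16] extended his method and gave it a deterministic form. Her Theorem 1 states that, for a U-shaped $g$, a nondecreasing step function $F$ and any partition $\pi$, her mapping $U_S$ satisfies

$$\|U_S(F)-g\|\le 4\,d(g,\mathcal H_\pi)+49\sum_k\omega_k. \tag{1}$$

Here $d(g,\mathcal H_\pi)$ is the $\mathbb L_1$-distance from $g$ to the step functions based on $\pi$, and $\omega_k$ is the largest deviation of $F-G$ from its initial value on the $k$th cell. She conjectured that $F$ need not be monotone, and her result for regression is conditional on this conjecture.

Later work has concentrated on particular sampling models. Bellec [5] and Chatterjee and Lafferty [8] bound the quadratic risk of unimodal least squares. In $\mathbb L_1$, the closest results are those of Baraud, Halconruy and Maillard [2] for densities and Baraud and Maillard [3] for regression; see also [1]. They cover piecewise monotone functions and misspecified models, with a factor 3 in front of the bias. Hao et al. [12] approach the factor 2 for densities when the number of pieces of the approximant is given. We know of no improvement of the pathwise inequality (1), and of no lower bound for it.

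We prove that, for functions with $r$ turning points, the optimal bound is

$$2\,d(g,\mathcal H_\pi)+3\sum_k\omega_k+2r\max_k\omega_k.$$

One mapping attains it for all partitions at once. No consistent mapping does better, for any partition, any value of the bias and any positive values of the $\omega_k$. Reboul's setting is $r=1$.

Our mapping is a taut string. Taut strings were used by Hartigan and Hartigan [13] to measure departure from unimodality, and by Mammen and van de Geer [15] and Davies and Kovac [9] in regression. That they minimize the number of modes is known [4, 9], as is their description by the total variation flow [17]. Integrating against the sign of a difference is the basic device of [1–3, 10]. The additions here are the choice of the width and end points of the string, and an exact count of sign changes.

Section 2 defines the mapping and states the deterministic results. Sections 3 and 4 give risk bounds and applications. Sections 5–7 contain the proofs.

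## 2. Deterministic framework

Throughout, $I=[a,b]$ and $r\ge1$ is an integer.

DEFINITION 1. An integrable function $g$ belongs to $\mathcal M_r$ if $I$ splits into consecutive, possibly empty, intervals $J_0,\dots,J_r$ such that $g$ is nonincreasing on $J_i$ for even $i$ and nondecreasing on $J_i$ for odd $i$.

U-shaped functions belong to $\mathcal M_1$. If $g$ has $k$ modes, then $-g\in\mathcal M_{2k-1}$, so unimodal and multimodal functions are handled by a change of sign.

NOTATION 1. (i) $\mathcal F$ is the set of right-continuous, piecewise affine functions on $I$ with finitely many pieces. They may have jumps of either sign.

(ii) $\|\cdot\|$ is the $\mathbb L_1(I)$-norm, and $d$ is the corresponding distance to a set.

(iii) A partition $\pi$ has end points $a=t_0<\dots<t_D=b$ and cells $I_k=[t_{k-1},t_k]$. The step functions based on $\pi$ form the space $\mathcal H_\pi$.

(iv) Given $F\in\mathcal F$ and an integrable $g$, we put $G=\int_a^\cdot g$, $Z=F-G$ and

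$$\omega_k=\sup_{t\in I_k}|Z(t)-Z(t_{k-1})|,\qquad \Omega=\sum_{k=1}^D\omega_k,\qquad M=\max_{k\le D}\omega_k .$$

### 2.1. Construction of the mapping

Let $F\in\mathcal F$, and let $\mu_*$ be the largest absolute jump of $F$ in $(a,b)$, with $\mu_*=0$ if there is none. For $\mu\ge\mu_*$, consider the continuous functions $\Phi$ that are affine on each piece of $F$ and satisfy

$$F\le\Phi\le F+\mu\ \text{ on }[a,b),\qquad \Phi(a)=F(a),\qquad \Phi(b)=F(b-)+\mu\,\mathbb 1_{r\text{ odd}}.$$

The *taut string* $\Phi_\mu$ is the one that minimizes $\int(\Phi')^2$. It is the unique solution of a strictly convex quadratic program. We write $f_\mu$ for its slope.

DEFINITION 2. We set $T_r(F)=f_\theta$, where

$$\theta=\min_{\mu\ge\mu_*}\Big\{\mu+\frac2r\,d(f_\mu,\mathcal M_r)\Big\}.$$

We also set $\delta=\min\{\mu\ge\mu_*: f_\mu\in\mathcal M_r\}$.

Section 5 shows that both minima exist and that $\theta=\delta$ when $r\le2$. In the U-shaped case, one therefore widens the tube until the slope of the string becomes U-shaped.

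### 2.2. The optimal $\mathbb L_1$-approximation bound

THEOREM 1. *Let $g\in\mathcal M_r$ and $F\in\mathcal F$. For every partition $\pi$,*

$$\|T_r(F)-g\|\le 2\,d(g,\mathcal H_\pi)+3\Omega+2rM. \tag{2}$$

*If $r\le2$, then $T_r(F)=f_\delta\in\mathcal M_r$. For every $r$, the function $f_\delta\in\mathcal M_r$ satisfies*

$$\|f_\delta-g\|\le 2\,d(g,\mathcal H_\pi)+(2r+3)\,\Omega. \tag{3}$$

Let $T$ map nondecreasing step functions into $\mathbb L_1(I)$. Call $T$ *consistent* if $\|T(F_n)-\phi\|\to0$ whenever $\phi\in\mathcal M_r$ is a positive step function and $F_n\to\int_a^\cdot\phi$ uniformly. Any mapping that satisfies a bound of the form (1) on $\mathcal M_r$, with any finite constants, is consistent.

THEOREM 2. *Let $T$ be consistent. Fix a partition $\pi$ and numbers $\beta\ge0$ and $\alpha_1,\dots,\alpha_D>0$. Then*

$$\sup\|T(F)-g\|\ge 2\beta+3\sum_k\alpha_k+2r\max_k\alpha_k,$$

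*where the supremum is over nondecreasing step functions $F$ and positive step functions $g\in\mathcal M_r$ such that $d(g,\mathcal H_\pi)\le\beta$ and $\omega_k\le\alpha_k$ for all $k$.*

Thus (2) is the exact worst-case error. Letting $\beta\to\infty$, or taking $\beta=0$ and $D=1$, shows that no mapping can lower one constant in (3), however much the other is raised.

We now turn to Reboul's mapping. For $m\in I$, let $\widetilde F^m$ be the least concave majorant of $F$ on $[a,m]$ and its greatest convex minorant on $[m,b]$. Let $f^m$ be its slope and $d_S(m)=\sup_I|\widetilde F^m-F|$. For a nondecreasing step function $F$, she defines $U_S(F)=f^m$, with $m$ the midpoint of the interval on which $d_S$ is minimal.

THEOREM 3. *Let $g\in\mathcal M_1$, $F\in\mathcal F$ and $\varepsilon\ge0$. If $d_S(m)\le\inf d_S+\varepsilon$, then for every partition $\pi$,*

$$\|f^m-g\|\le 2\,d(g,\mathcal H_\pi)+7\Omega+2\varepsilon. \tag{4}$$

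*Neither 2 nor 7 can be lowered for $U_S$, even when $g$ is positive and $F$ is a nondecreasing step function.*

The mapping $T_r$ is also stable when the shape restriction fails.

PROPOSITION 1. *Let $c_1=3$ and $c_r=4$ for $r\ge2$. For every integrable $g$, every $F\in\mathcal F$, every $\pi$ and every $h\in\mathcal H_\pi\cap\mathcal M_r$,*

$$\|T_r(F)-g\|\le c_r\|g-h\|+3\Omega+2rM.$$

### 2.3. Comments

REMARK 1. Theorem 3 removes the monotonicity restriction on $F$, as conjectured in Remark 5 of [16]. Since it allows approximate minimizers, the infimum of $d_S$ need not be attained. Applied to $-F$ and $-g$, it covers the unimodal regularization of [7, 16].

REMARK 2. For $r\ge3$, the function $T_r(F)$ need not belong to $\mathcal M_r$. The shape respecting function $f_\delta$ has the optimal constants in (3). We do not know whether the finer bound (2) can be attained with values in $\mathcal M_r$ when $r\ge3$. We make no optimality claim for $c_r$.

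## 3. Statistical framework

Let $\widehat G\in\mathcal F$ be an estimator of $G$, let $\widetilde g=T_r(\widehat G)$, and use Notation 1 with $F=\widehat G$. For an interval $J=[x,y]$, write $Z(J)=Z(y)-Z(x)$, and similarly for other functions. The histogram $\widehat g^\pi$ takes the value $\widehat G(I_k)/(t_k-t_{k-1})$ on the $k$th cell.

THEOREM 4. *Let $g\in\mathcal M_r$.*

(i) *We have* $\ \mathbb E\|\widetilde g-g\|\le\inf_\pi\{2d(g,\mathcal H_\pi)+3\,\mathbb E\Omega+2r\,\mathbb EM\}$.

(ii) *If $\mathbb E\omega_k\le A\,\mathbb E|Z(I_k)|$ for all $\pi$ and $k$, then*

$$\mathbb E\|\widetilde g-g\|\le\big(2+(2r+3)A\big)\inf_\pi\mathbb E\|\widehat g^\pi-g\|.$$

(iii) *If $Z$ is a square integrable martingale with jumps bounded by $\kappa$ in absolute value, and $V(J)=\mathbb EZ(J)^2$, then*

$$\mathbb E\|\widetilde g-g\|\le\inf_\pi\Big\{2d(g,\mathcal H_\pi)+6\sum_k\sqrt{V(I_k)}\Big\}+2\sqrt{6rV(I)}+2r\kappa .$$

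For $r=1$, part (ii) replaces the factor $49A+8$ of [16, Theorem 3] by $5A+2$, under the same condition. Part (iii) shows the advantage of (2) over (3): the main cost of the turning points grows like $\sqrt r$ rather than $r$.

## 4. Applications

### 4.1. Estimation of a unimodal density

Let $\widehat G$ be the empirical distribution function of $n$ independent observations with density $g$ on $I$, and let $\widetilde g=-T_1(-\widehat G)$.

PROPOSITION 2. *For every unimodal step function $h$ with $D$ pieces,*

$$\mathbb E\|\widetilde g-g\|\le3\|g-h\|+11.3\sqrt{D/n}.$$

*If $g$ is unimodal, 3 may be replaced by 2.*

For comparison, the general Theorem 1 of [2] gives $3\|g-h\|+96\sqrt{\mathfrak D/n}$ in this normalization, where $\mathfrak D$ is a Vapnik–Chervonenkis bound of order $D$. Their estimator is a probability density, whereas ours has integral $1-\theta$.

### 4.2. Estimation of a unimodal regression function

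Let $Y_1,\dots,Y_n$ be independent, with means $g_i$ forming a unimodal sequence and with average variance $\sigma^2$. Let $g=g_i$ on $[(i-1)/n,i/n)$. Let $\widehat G$ be the primitive of the step function built in the same way from the $Y_i$, and let $\widetilde g=-T_1(-\widehat G)$.

PROPOSITION 3. *For every partition $\pi$ of $[0,1]$ into $D$ cells whose end points are multiples of $1/n$,*

$$\mathbb E\|\widetilde g-g\|\le2d(g,\mathcal H_\pi)+10\,\sigma\sqrt{D/n}.$$

*The unimodal regularization of Theorem 3 satisfies the same bound with 14 in place of 10 and $2\varepsilon$ added.*

### 4.3. Estimation of the failure rate of a Poisson process

Let $\widehat G$ be the counting function of a Poisson process on $I$ with rate $g\in\mathcal M_r$, and let $\widetilde g=T_r(\widehat G)$.

PROPOSITION 4. *For every partition $\pi$ into $D$ cells,*

$$\mathbb E\|\widetilde g-g\|\le2d(g,\mathcal H_\pi)+\big(6\sqrt D+2\sqrt{6r}\big)\sqrt{G(b)}+2r.$$

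*Moreover, $\ \mathbb E\|\widetilde g-g\|\le(4r+8)\inf_\pi\mathbb E\|\widehat g^\pi-g\|$.*

For a U-shaped rate the last factor is 12, where the argument of [16] gives 400.

## 5. Proof of Theorem 1 and Proposition 1

Replacing $F(b)$ by $F(b-)$ changes no $f_\mu$ and increases no $\omega_k$. We therefore assume in this section that $F$ is continuous at $b$.

NOTATION 2. Let $\phi$ be a step function. Its *plateaus* are its maximal intervals of constancy.

(i) The *steps* of $\phi$ are its discontinuities in $(a,b)$, each directed up or down. By convention, $\phi$ also has a down-step at $a$, and a step at $b$ which is up for odd $r$ and down for even $r$.

(ii) A *peak* is a plateau that starts with an up-step and ends with a down-step. A *valley* is the reverse. The total number $N(\phi)$ of peaks and valleys has the parity of $r$. A peak is *false for $g$* if its value exceeds the supremum of $g$ on its interior. A valley is false if its value is below the corresponding infimum.

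(iii) A step function $\psi$ *follows* $\phi$ if each step of $\psi$ is a step of $\phi$ with the same direction. Then $N(\psi)\le N(\phi)$.

(iv) An *$s$-gap* for $\phi$ is a continuous function $u:I\to[0,s]$, of finite total variation $\mathrm{TV}(u)$, that equals $0$ at the down-steps of $\phi$ and $s$ at its up-steps. It is also an $s$-gap for every function that follows $\phi$.

(v) The *jumps* $\Delta w(x)$ of a piecewise constant function $w$ are computed after extending $w$ by zero outside $I$. A jump is *tight for $\phi$* if $\phi$ has a step of the same direction at that point. Otherwise it is *loose*.

The four lemmas below are proved in Sections 5.1–5.4.

LEMMA 1. *Let $\phi$ be a step function and $g\in\mathcal M_r$.*

(i) *$\phi\in\mathcal M_r$ if and only if $N(\phi)\le r$. At least $(N(\phi)-r)/2$ peaks and valleys of $\phi$ are false for $g$.*

(ii) *Some $h\in\mathcal H_\pi\cap\mathcal M_r$ satisfies $\|g-h\|=d(g,\mathcal H_\pi)$.*

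(iii) *Some $\psi\in\mathcal M_r$ follows $\phi$, lies between $\phi$ and $g$ almost everywhere, and is such that all jumps of $\phi-\psi$ are tight for $\phi$.*

(iv) *The distance $d(\phi,\mathcal M_r)$ is attained by a function that follows $\phi$.*

Define a flow $S_s\phi$, $s\ge0$, as follows. Each valley rises and each peak sinks, at a speed equal to the inverse of its length. Other plateaus do not move. Adjacent plateaus merge when they reach the same level.

LEMMA 2. *Let $\phi,\psi$ be step functions and $g\in\mathcal M_r$.*

(i) *$S_s\phi$ follows $\phi$, and $\int_a^\cdot(S_s\phi-\phi)$ is an $s$-gap for $S_s\phi$.*

(ii) $\|S_s\phi-S_s\psi\|\le\|\phi-\psi\|$.

(iii) $\|S_s\phi-g\|\le\|\phi-g\|+rs$.

(iv) *$f_{\mu+s}=S_sf_\mu$. At each interior down-step of $f_\mu$, a one-sided limit of $\Phi_\mu-F$ equals $0$. At each interior up-step, one equals $\mu$.*

*Stretching the jumps.* At each discontinuity $x$ of $F$, insert a segment $[x^-,x^+]$ that carries no Lebesgue mass. Along it, let $F$ move affinely from $F(x-)$ to $F(x)$, while continuous functions stay constant.

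A partition point at $x$, and hence any step of an $h\in\mathcal H_\pi$ there, is placed at $x^+$. For functions that follow $f_{\mu_*}$, a down-step at $x$ is placed at the end of the segment where $F$ is larger, and an up-step at the other end.

On the stretched interval, $Z$ is continuous and the $\omega_k$ are unchanged. By Lemma 2(iv) and the end point conditions, $u_\mu=\Phi_\mu-F$ is a $\mu$-gap for $f_\mu$. For piecewise constant $w$,

$$\int w\,(f_\mu-g)=\int w\,dZ+\int w\,du_\mu. \tag{5}$$

The next two lemmas are stated on the stretched interval. In both, $g$ is any integrable function and $h\in\mathcal H_\pi\cap\mathcal M_r$.

For $\phi$ following $f_{\mu_*}$, put $\sigma_\phi=1$ where $\phi\ge h$ and $\sigma_\phi=-1$ elsewhere. Then

$$\|\phi-h\|\le\|g-h\|+\int\sigma_\phi\,(\phi-g). \tag{6}$$

The *runs* of $\sigma_\phi$ are its maximal intervals of constancy. Let $e(\phi)$ be the number of runs with both ends interior to the same cell.

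LEMMA 3. *Let $e=e(\phi)$ and let $u$ be an $s$-gap for $\phi$. Then $e\le N(\phi)$ and*

$$\int\sigma_\phi\,dZ\le3\Omega+2eM,\qquad \int\sigma_\phi\,du\le\min\{(r-e)s,\ \mathrm{TV}(u)-2es\}.$$

Together with (5), this gives, whenever $\phi$ follows $f_\mu$,

$$\int\sigma_\phi\,(f_\mu-g)\le3\Omega+2rM+(e(\phi)-r)(2M-\mu). \tag{7}$$

Each jump of $F$ is a jump of $Z$ within a closed cell. Hence $\mu_*\le2M$, and $f_{2M}$ is defined.

LEMMA 4. *Let $\phi=f_{2M}$. Let $\psi$ follow $\phi$, with all jumps of $\phi-\psi$ tight for $\phi$. Put $w=3\operatorname{sign}(\phi-\psi)$ where $\phi\ne\psi$, and $w=\sigma_\phi$ elsewhere. Then*

$$\int w\,(\phi-g)\le3\Omega+2rM.$$

We now prove Theorem 1. Write $\rho(\mu)=d(f_\mu,\mathcal M_r)$, $f=f_\theta$ and $B=3\Omega+2rM$. Take $h$ from Lemma 1(ii).

**Step 1: the widths $\theta$ and $\delta$.** By Lemma 2(iv), $f_\mu$ is continuous in $\mu$, so the minimum defining $\theta$ exists.

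Let $\psi$ attain $\rho(\mu)$ and let $s=\rho(\mu)$. On a peak $P$ of $f_{\mu+s}$, Lemma 2(i) gives

$$\int_P(f_{\mu+s}-\psi)=\int_P(f_\mu-\psi)-s\le0.$$

So no peak is false for $\psi$, and likewise no valley. Lemma 1(i) yields $f_{\mu+s}\in\mathcal M_r$. The condition $N(f_\mu)\le r$ is closed in $\mu$, so $\delta$ exists. Since $\rho(\delta)=0$,

$$\theta\le\delta\le\mu+\rho(\mu)\qquad\text{for all }\mu\ge\mu_*. \tag{8}$$

For $r\le2$ this forces $\theta=\delta$.

**Step 2: proof of (3).** Since $|Z-Z(a)|\le\Omega$, each peak $P$ of $f_{2\Omega}$ satisfies $\int_P(f_{2\Omega}-g)=Z(P)-2\Omega\le0$. Valleys are symmetric. Thus $f_{2\Omega}\in\mathcal M_r$ and $\delta\le2\Omega$.

With $e=e(f_\delta)\le r$, inequalities (6) and (7) give

$$\|f_\delta-g\|\le2\|g-h\|+3\Omega+2eM+(r-e)\delta\le2\|g-h\|+(2r+3)\Omega .$$

**Step 3: proof of (2) when $2M<\theta$.** Let $\phi=f_{2M}$. Take $\psi$ from Lemma 1(iii) and $w$ from Lemma 4. Almost everywhere,

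$$|\phi-g|+2|\phi-\psi|\le w\,(\phi-g)+2|g-h|.$$

Where $\phi\ne\psi$, this holds because $\psi$ lies between $\phi$ and $g$. Elsewhere it is the triangle inequality through $h$.

The definition of $\theta$ gives $r(\theta-2M)\le2\|\phi-\psi\|$. By Lemma 2(iii) and Lemma 4,

$$\|f-g\|\le\|\phi-g\|+r(\theta-2M)\le\|\phi-g\|+2\|\phi-\psi\|\le2\|g-h\|+B.$$

**Step 4: proof of (2) when $2M\ge\theta$.** Let $\nu$ attain the minimum in Definition 2. Put $\rho=\rho(\nu)$ and $s=2\rho/r$, so that $\theta=\nu+s$ and $f=S_sf_\nu$.

Let $\psi\in\mathcal M_r$ follow $f_\nu$ and satisfy $\|f_\nu-\psi\|=\rho$. Put $\xi=S_s\psi$. Lemma 2 gives

$$\|f-\xi\|\le\rho,\qquad\|\xi-\psi\|\le rs,\qquad\text{hence}\qquad\|f-f_\nu\|\le2\rho+rs=2rs. \tag{9}$$

Suppose first that $\theta\le2M\le\theta+s$, and let $e=e(f)$. The primitive of $f-f_\nu$ is an $s$-gap for $f$. By Lemma 3 and (9),

$$\int\sigma_f\,(f-f_\nu)\le\min\{(r-e)s,\ 2(r-e)s\}.$$

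Adding (7) with $\mu=\nu$, we obtain

$$\int\sigma_f\,(f-g)\le B+\min\{(e-r)(2M-\theta),\ (e-r)(2M-\theta-s)\}.$$

One of the two products is nonpositive. So (6) gives $\|f-h\|\le\|g-h\|+B$.

Suppose next that $2M>\theta+s$, and let $e=e(\xi)$. Then $e\le N(\xi)\le r$, and $\xi$ follows $f_\nu$. Write

$$\xi-g=(f_\nu-g)+(\psi-f_\nu)+(\xi-\psi).$$

We integrate against $\sigma_\xi$, using (7) for the first term and Lemma 3 with (9) for the last:

$$\int\sigma_\xi\,(\xi-g)\le B+(e-r)(2M-\nu)+\rho+rs-2es .$$

Since $\|f-\xi\|\le\rho$ and $2\rho=rs$, inequality (6) yields

$$\|f-h\|\le\|g-h\|+B+(e-r)(2M-\theta-s)\le\|g-h\|+B.$$

In both cases $\|f-g\|\le2\|g-h\|+B$. This proves Theorem 1. $\square$

*Proof of Proposition 1.* Step 4 used only that $h\in\mathcal H_\pi\cap\mathcal M_r$, so we may assume $2M<\theta$. Let $\phi=f_{2M}$, and apply Lemma 1(iii) with $h$ in place of $g$. Then $|\phi-h|+2|\phi-\psi|\le w(\phi-h)$. Since $|w|\le3$, Lemma 4 gives

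$$\|\phi-h\|+2\rho(2M)\le3\|g-h\|+B. \tag{10}$$

As in Step 3, the left side bounds $\|f-h\|$. This gives the constant 4.

By (6) and (7), we also have $\|\phi-h\|\le\|g-h\|+B$. Averaging this with (10) gives $\|\phi-h\|+\rho(2M)\le2\|g-h\|+B$. When $r=1$, the left side bounds $\|f-h\|$, by (8) and Lemma 2(iii). This gives the constant 3. $\square$

### 5.1. Proof of Lemma 1

(i) There are no points $y_1<\dots<y_{r+2}$ with

$$g(y_1)<g(y_2)>g(y_3)<\cdots. \tag{11}$$

Indeed, induction would give $y_{i+1}\notin J_0\cup\dots\cup J_{i-1}$, which is impossible for $i=r+1$.

If $N(\phi)>r$, then $N(\phi)\ge r+2$ by parity, so $\phi\notin\mathcal M_r$. If $N(\phi)\le r$, cutting $I$ inside each peak and valley shows that $\phi\in\mathcal M_r$.

List the values of the valleys and peaks from left to right. Add an infinite term at each end so that the strict alternation continues. While more than $r$ finite terms remain, one of them is false for $g$, since otherwise we could choose points satisfying (11). Delete it, together with its higher neighbor if it is a peak or its lower neighbor if it is a valley. That neighbor is finite, and the remaining list still alternates. This procedure finds at least $(N(\phi)-r)/2$ false terms.

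(ii) Let $h$ equal a median of $g$ on each cell. It attains $d(g,\mathcal H_\pi)$ and has no false peak or valley, so (i) applies.

(iii) Consider the functions $\psi$ with the three required properties, without imposing $\psi\in\mathcal M_r$. They form a compact subset of a finite-dimensional space, and this set contains $\phi$. Choose $\psi$ in it maximizing $\|\phi-\psi\|$.

If $\psi$ had a false peak, lowering it slightly would preserve the three properties and increase $\|\phi-\psi\|$. False valleys are excluded in the same way. By (i), $\psi\in\mathcal M_r$.

(iv) By (iii), the infimum may be restricted to the members of $\mathcal M_r$ that follow $\phi$. They form a closed subset of a finite-dimensional space. $\square$

### 5.2. Proof of Lemma 2

(i) At an interior down-step, the left plateau is not a valley and the right plateau is not a peak. The step can therefore only shrink, and up-steps behave likewise. There are finitely many mergers, so the flow is defined for all $s$, and $S_s\phi$ follows $\phi$.

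The primitive of the velocity starts at 0, increases by 1 across each valley and decreases by 1 across each peak. It is a 1-gap for the current function, hence for all later ones. Integrating over time proves (i).

(ii) Let $u,u'$ be the gaps given by (i) for $\phi,\psi$, and let $\sigma=\operatorname{sign}(S_s\phi-S_s\psi)$. Since $u=u'$ at $a$ and $b$,

$$\|S_s\phi-S_s\psi\|=\int\sigma\,(\phi-\psi)-\sum_{a<x<b}(u-u')(x)\,\Delta\sigma(x).$$

If $\Delta\sigma(x)>0$, then $S_s\phi$ steps up or $S_s\psi$ steps down at $x$. Thus $u(x)=s$ or $u'(x)=0$, and $(u-u')(x)\ge0$. The opposite case is symmetric, so every term of the sum is nonnegative.

(iii) Suppose that $j$ of the $N$ current peaks and valleys are false for $g$. Each of these decreases the distance to $g$ at rate 1. Each of the others increases it at rate at most 1. The right derivative of the distance is thus at most $N-2j$, which is at most $r$ by Lemma 1(i).

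(iv) At an interior breakpoint $x$ of $F$, the constraint on the string is

$$\max\{F(x-),F(x)\}\le\Phi(x)\le\min\{F(x-),F(x)\}+\mu.$$

The derivative of $\int(\Phi')^2$ with respect to $\Phi(x)$ is $2(\Phi'(x-)-\Phi'(x+))$. By convexity, an admissible $\Phi$ is optimal if and only if it has the contact property stated in (iv).

By (i), the function $\Phi_\mu+\int_a^\cdot(S_sf_\mu-f_\mu)$ is admissible for the width $\mu+s$ and has that property. It therefore equals $\Phi_{\mu+s}$. $\square$

### 5.3. Proof of Lemma 3

Write $\sigma=\sigma_\phi$. For any piecewise constant $w$, integration by parts against $Z-Z(t_{k-1})$ gives

$$\int_{I_k}w\,dZ\le\Big(|w(t_k-)|+\sum_{t_{k-1}<x<t_k}|\Delta w(x)|\Big)\omega_k. \tag{12}$$

If $\sigma$ has $n_k$ jumps inside $I_k$, then $e=\sum_k(n_k-1)_+$. Since $(1+2n_k)\omega_k\le3\omega_k+2(n_k-1)_+M$, the first inequality follows.

At a loose jump of $\sigma$, the function $h$ has a step of the opposite direction. By our conventions this also holds at $a$ and $b$. Hence a run with two loose ends contains a peak or valley of $h$, and there are at most $r$ such runs.

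The $e$ runs interior to a cell have two tight ends. Each contains a peak or valley of $\phi$, so $e\le N(\phi)$.

The integral of $\sigma\,du$ over a run equals $-s$ if both ends are tight. It is at most $0$ if one end is tight, and at most $s$ in every case. Summing gives the bound $(r-e)s$.

Finally, on each of the $e$ interior runs the integral is $-s$, while the variation of $u$ is at least $s$. This gives the bound $\mathrm{TV}(u)-2es$. $\square$

### 5.4. Proof of Lemma 4

The function $w$ takes values in $\{\pm1,\pm3\}$. It therefore jumps at $a$ and $b$, and its other jumps have size at least 2.

Wherever $\operatorname{sign}(\phi-\psi)$ jumps, $w$ jumps in the same direction, and that jump is tight. At a loose jump of $w$ we thus have $w=\sigma_\phi$ on both sides, and $h$ has a step of the opposite direction. In particular, loose jumps occur only at partition points.

Put $v=u_{2M}-M$. Then $|v|\le M$, and $v\,\Delta w=M|\Delta w|$ at every tight jump. Also $\int w\,du_{2M}=-\sum_xv(x)\Delta w(x)$. By (5) and (12),

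$$\int w\,(\phi-g)\le\sum_k|w(t_k-)|\,\omega_k+\sum_xc(x). \tag{13}$$

The last sum is over the jumps of $w$. Here $c(x)=-|\Delta w(x)|(M-\omega_k)$ for $x$ interior to $I_k$, and $c(x)=-v(x)\Delta w(x)$ at partition points.

Subtract $M$ from $c(a)$ and add $M$ to $c(b)$, which leaves (13) unchanged. The costs now satisfy:

- $c(x)\le-2(M-\omega_k)$ if $x$ is interior to $I_k$;
- $c(x)\le-2M$ at a tight partition point $x<b$;
- $c(a)=0$ if $a$ is loose, and $c(b)\le0$ if $b$ is tight;
- $c(y)\le2M$ at a loose jump $y>a$.

Only costs of the last kind can be positive. Pair each loose jump $y>a$ with the jump $x$ immediately before it. We have $|w|=1$ on $(x,y)$, and there are three cases.

1. The jump $x$ is loose. Then $h$ has steps of opposite directions at $x$ and $y$, so it has a peak or valley between them. At most $r$ points $y$ are of this kind, and their total cost is at most $2rM$.
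2. The jump $x$ is tight and lies at a partition point. Then $c(x)+c(y)\le0$.
3. The jump $x$ is interior to a cell $I_k$. Then it is the last jump inside that cell, so $|w(t_k-)|=1$. Hence $|w(t_k-)|\omega_k+c(x)+c(y)\le3\omega_k$.

Each tight jump and each cell is used at most once. Every unused cell contributes at most $3\omega_k$ to (13), and all remaining costs are nonpositive. The total is at most $3\Omega+2rM$. $\square$

## 6. Proofs of Theorems 2 and 3

### 6.1. Proof of Theorem 2

Choose $j$ with $\alpha_j=\max_k\alpha_k$. Define a step function $z$, constant on equal parts of each cell, by prescribing its integrals over these parts:

- for $k<j$, two parts, with integrals $\alpha_k,\ -2\alpha_k$;
- for $k=j$, $r+2$ parts, with integrals $\alpha_j,\ -2\alpha_j,\ 2\alpha_j,\ -2\alpha_j,\dots$;
- for $k>j$, two parts, with integrals $(-1)^r\alpha_k,\ -2(-1)^r\alpha_k$.

Then $|\int_{t_{k-1}}^tz|\le\alpha_k$ on $I_k$, and $\|z\|=3\sum_k\alpha_k+2r\alpha_j$.

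Let $h\in\mathcal H_\pi$ step down at $t_1,\dots,t_{j-1}$, and in the direction $(-1)^{r+1}$ at $t_j,\dots,t_{D-1}$. If the steps and values of $h$ are large enough, both $h$ and $h+z$ are positive members of $\mathcal M_r$.

To introduce the bias, fix $n$ with $\beta/n\le\alpha_1$. For small $\eta>0$, let $p_i=\eta^{-i}\mathbb 1_{[a,a+\eta^i)}$ and

$$g=h+\frac\beta n\sum_{i=1}^np_{2i},\qquad\phi=h+z+\frac\beta n\sum_{i=1}^np_{2i-1}.$$

Both are positive step functions in $\mathcal M_r$, and $d(g,\mathcal H_\pi)\le\beta$.

The primitives of the $p_i$ lie in $[0,1]$ and are nondecreasing in $i$. So the primitive of $\phi-g-z$ lies in $[-\beta/n,0]$, and it vanishes after $a+\eta$. On $[a,a+\eta]$ the primitive of $z$ lies in $[0,\alpha_1]$. Hence $|\int_{t_{k-1}}^t(\phi-g)|\le\alpha_k$ on every $I_k$.

Each $p_i$ has mass $1-\eta$ on $[a+\eta^{i+1},a+\eta^i)$, and these intervals are disjoint. The mass of $|z|$ on $[a,a+\eta)$ tends to zero. Therefore $\|\phi-g\|\to2\beta+\|z\|$ as $\eta\to0$.

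Carry out this construction with slightly smaller $\alpha_k$, and approximate $\int_a^\cdot\phi$ uniformly by nondecreasing step functions $F_l$. For large $l$ the pair $(F_l,g)$ satisfies the constraints of the theorem. Consistency gives $\|T(F_l)-g\|\to\|\phi-g\|$, and the result follows. $\square$

### 6.2. Proof of Theorem 3

*Upper bound.* Stretch the jumps of $F$ as in Section 5, including any jump at $b$, and treat $m$ like a partition point. Place each step of $f^m$ at an end of its segment where $\widetilde F^m=F$; a step at $m$ is placed at $m^+$.

The function $\widetilde F^m$ can itself jump only downward at $m$ or upward at $b$, and then its jump coincides with that of $F$. On such a segment put $\widetilde F^m=F$, and give $f^m$ the value $-\infty$ or $+\infty$ respectively.

Now $f^m$ is nonincreasing before $m$ and nondecreasing after $m$. The continuous function $u=\widetilde F^m-F$ lies in $[0,d_S(m)]$ before $m$ and in $[-d_S(m),0]$ after $m$. It vanishes at $a$, $m$, $b$ and at every step of $f^m$.

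Take $h$ from Lemma 1(ii), and define $\sigma$ and $e$ from $f^m-h$ as before. On the exceptional segments $\sigma\,d\widetilde F^m\ge0$. So (6) and (12) give

$$\|f^m-g\|\le2\|g-h\|+3\Omega+2eM-\sum_xu(x)\Delta\sigma(x).$$

Every nonempty set $\{f^m<c\}$ is an interval whose closure contains $m$. A run interior to a cell is therefore a negative run whose closure contains $m$. There is at most one such run, so $e\le1$.

Suppose that $-u(x)\Delta\sigma(x)>0$ for some $x<m$. Then $\sigma$ jumps down at $x$ and $f^m$ has no step there, so $h$ steps up. Since $h\in\mathcal M_1$, it has no later down-step, and $\sigma=-1$ on $(x,m)$.

Symmetrically, a positive term at $x>m$ requires a down-step of $h$ with no earlier up-step, and then $\sigma=-1$ on $(m,x)$.

Thus at most one term is positive. If there is one, the negative run touching $m$ has an end at a partition point, so $e=0$. In all cases,

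$$\|f^m-g\|\le2d(g,\mathcal H_\pi)+3\Omega+2\max\{M,d_S(m)\}.$$

Let $m_0$ separate the two monotone parts of $g$. Then $G+\sup Z$ is a concave majorant of $F$ on $[a,m_0]$, and $G+\inf Z$ is a convex minorant on $[m_0,b]$. Hence $d_S(m_0)\le\sup Z-\inf Z\le2\Omega$, which proves (4).

*Sharpness.* The constant 2 is optimal by Theorem 2. For the constant 7, take $I=[0,4]$, a rational $\eta\in(0,1/2)$ and a large $K$. Let

$$g=\begin{cases}K&\text{on }[0,1),\\ 1&\text{on }[1,1+\eta),\\ 1+2/\eta&\text{on }[1+\eta,4],\end{cases}\qquad Z(t)=\begin{cases}-2t&\text{on }[0,1/2),\\ 3-4t&\text{on }[1/2,1],\\ -1&\text{on }[1,4].\end{cases}$$

For the three-cell partition defining $g$, the bias is zero and $\Omega=1$. The function $F=G+Z$ is nondecreasing.

For $m\ge2$, the least concave majorant of $F$ on $[0,m]$ has vertices $0,\ 1/2,\ 1,\ m$. Its largest distance from $F$ is 2 on $[0,1]$, and $2-2\eta/(m-1)$ on $[1,m]$. The $\mathbb L_1$-distance from its slope to $g$ on $[0,m]$ is

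$$1+2+2\Big(2-\frac{2\eta}{m-1}\Big)\ge7-4\eta. \tag{14}$$

Put $F_n(t)=F(\lfloor nt\rfloor/n)$, where $n/2$ and $n\eta$ are integers. Then $F_n\le F$ and $F_n\to F$ uniformly. Let $L(m)$ be the largest distance on $[0,m]$ between $F_n$ and its least concave majorant there. The function $L$ is nondecreasing. For large $n$, the criterion $d_S$ of $F_n$ satisfies

$$d_S(4)=L(4)=L(1/2)<3.$$

Thus $d_S(m)\ge d_S(4)$ for $m\ge1/2$. For $m<1/2$, convexity gives

$$d_S(m)\ge F(1)-\tfrac12\big(F(1/2)+F(3/2)\big),$$

which exceeds 3 when $K$ is large.

The minimizing interval therefore contains 4, and its midpoint $m$ is at least 2. Let $m'=\lfloor nm\rfloor/n\ge2$. On $[0,m']$, the regularization of $F_n$ at $m$ equals the least concave majorant of $F$ on $[0,m']$. By (14), $\|U_S(F_n)-g\|\ge7-4\eta$, while $\Omega\to1$ as $n\to\infty$. Letting $\eta\to0$ completes the proof. $\square$

## 7. Short proofs for Theorem 4 and Propositions 2–4

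PROOF OF THEOREM 4. Part (i) follows by taking expectations in (2). Part (ii) follows from (i), because $M\le\Omega$ and

$$\|\widehat g^\pi-g\|\ge\max\Big\{d(g,\mathcal H_\pi),\ \sum_k|Z(I_k)|\Big\}.$$

For (iii), fix $\pi$ and $\gamma>0$. Subdivide each cell at the successive stopping times when $Z$ has moved by at least $\gamma$ since the previous division point. There are finitely many, since $Z$ is cadlag. We apply (2) to this random refinement, whose bias is at most $d(g,\mathcal H_\pi)$.

On a subcell $J$ where the threshold is reached, the largest deviation is $|Z(J)|$. It lies in $[\gamma,\gamma+\kappa]$, and so is at most $Z(J)^2/\gamma$.

Each $I_k$ contains at most one other subcell. Its largest deviation is at most $\min(\gamma,\omega_k)$, because either it is the whole cell or $\omega_k\ge\gamma$.

Orthogonality of martingale increments gives $\mathbb E\sum_JZ(J)^2\le V(I)$. Therefore

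$$\mathbb E\|\widetilde g-g\|\le2d(g,\mathcal H_\pi)+3\sum_k\mathbb E\omega_k+\frac{3V(I)}\gamma+2r(\gamma+\kappa).$$

Doob's inequality gives $\mathbb E\omega_k\le2\sqrt{V(I_k)}$. Optimizing in $\gamma$ proves (iii). $\square$

PROOF OF PROPOSITION 2. Inequality (36) of [16], valid for any density, gives $\mathbb E\omega_k\le2.26\sqrt{G(I_k)/n}$. By the Cauchy–Schwarz inequality, $5\,\mathbb E\Omega\le11.3\sqrt{D/n}$. Apply Proposition 1, or Theorem 1 when $g$ is unimodal. $\square$

PROOF OF PROPOSITION 3. The process $Z$ is affine between grid points. Doob's inequality bounds $\mathbb E\omega_k$ by $2/n$ times the square root of the sum of the variances in the $k$th cell. Thus $\mathbb E\Omega\le2\sigma\sqrt{D/n}$. Apply Theorems 1 and 3. $\square$

PROOF OF PROPOSITION 4. The first bound follows from Theorem 4(iii), with $V(J)=G(J)$ and $\kappa=1$. For the second, we check the condition of Theorem 4(ii) with $A=2$. By a time change, it suffices to treat a centered unit rate Poisson process $X$ on $[0,\lambda]$.

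Kac's identity [14] states that partial sums $W_i$ of integrable i.i.d. variables satisfy $\mathbb E\max_{0\le i\le n}W_i=\sum_{i=1}^n\mathbb E(W_i)_+/i$. Applying it to $X$ and $-X$ on dyadic grids, and passing to the limit, gives

$$\mathbb E\sup_{s\le\lambda}|X_s|\le\int_0^\lambda\frac{\mathbb E|X_s|}s\,ds .$$

Put $p(s)=e^{-s}s^{\lfloor s\rfloor}/\lfloor s\rfloor!$. Then $\mathbb E|X_s|=2sp(s)$. This function is continuous, with derivative $2(\lfloor s\rfloor+1-s)p(s)$ off the integers. Hence

$$2\,\mathbb E|X_\lambda|-\int_0^\lambda\frac{\mathbb E|X_s|}s\,ds=4\int_0^\lambda\Big(\lfloor s\rfloor+\frac12-s\Big)p(s)\,ds .$$

The right side is nonnegative, because $p$ is positive and decreasing on each interval $[k,k+1)$. $\square$
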